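\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Causal bubbles and the strong energy condition]{Causal bubbles and the strong energy condition for continuous Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the strong energy condition does not prevent causal bubbling in dimension four or higher. We construct a four-dimensional metric of class $C^0\cap W^{1,2}$, smooth outside one point, which satisfies the condition in the sense of distributions and has a bubble at that point. On surfaces, by contrast, a one-sided curvature bound for such a metric gives double null coordinates and excludes bubbling.
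\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lorentzian metrics of low regularity occur in general relativity as models of concentrated matter, as limits of smooth spacetimes and as extensions across singularities. For locally Lipschitz metrics the basic facts of causality theory remain true. Chru\'sciel and Grant \cite{CG} found that this is no longer so for continuous, or even H\"older continuous, metrics. The light cone of a point may open up into a region with nonempty interior, which is reached by causal curves but not by smooth timelike ones. They called this region a \emph{causal bubble}. Further examples are in \cite{GKSS}, and precise definitions are given in Section~\ref{S:prel}.

Bubbling is usually excluded by assumption. This is done, for instance, when a continuous spacetime is regarded as a Lorentzian length space \cite{KS}, the setting of the synthetic Ricci bounds of \cite{CM}. It is natural to ask whether the assumption is redundant when gravity is attractive, that is, under the strong energy condition
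\begin{equation}\label{E:SEC}
\Ric(X,X)\ge0\qquad\text{for all timelike }X.
\end{equation}
Inequality \eqref{E:SEC} has a distributional meaning for metrics of class $C^0\cap W^{1,2}_{\loc}$, which we call Geroch--Traschen metrics after \cite{GT}. In this form it is the curvature hypothesis of Hawking's singularity theorem for $C^1$ and Lipschitz metrics \cite{Graf,CGHKS}. The question is therefore:
\begin{quote}
\emph{Can a Geroch--Traschen metric which satisfies \eqref{E:SEC} in the sense of distributions have a causal bubble?}
\end{quote}

The closest earlier work is by Garc\'ia-Heveling and Soultanis \cite{GHS}. They constructed a globally hyperbolic spacetime with bubbling, discussed it in relation to energy conditions, and observed that the synthetic timelike curvature-dimension condition does not by itself prevent bubbling. To our knowledge, no bubbling metric was known to satisfy \eqref{E:SEC} distributionally across its singular set, and no such curvature bound was known to exclude bubbles.

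Our first result answers the question in the physical dimension.

\begin{theorem}\label{T:main}
There is a Geroch--Traschen metric $g$ on a ball $M\subset\R^4$ centred at $0$ with the following properties.
\begin{enumerate}
\item[(i)] $g$ is smooth on $M\setminus\{0\}$, and there $\Ric(X,X)>0$ for every nonzero causal vector $X$.
\item[(ii)] $g$ satisfies \eqref{E:SEC} in the sense of distributions on all of $M$.
\item[(iii)] $g$ is a uniform limit of smooth metrics on $M$ which satisfy \eqref{E:SEC}.
\item[(iv)] $g$ has a bubble at $0$, with nonempty interior, and its time separation function is not lower semicontinuous.
\end{enumerate}
\end{theorem}

Timelike vectors of the product of $M$ with a Euclidean space project to timelike vectors of $M$. Hence (ii)--(iv) can be achieved in every dimension $n\ge4$. On surfaces the answer is the opposite one.

\begin{theorem}\label{T:surface}
Let $g$ be a Geroch--Traschen metric on a surface. Suppose that $\Ric(X,X)$ is a signed Radon measure for some smooth timelike vector field $X$; this holds if $\Ric(X,X)$ is locally bounded from below or from above. Then:
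\begin{enumerate}
\item[(i)] near every point there is a homeomorphism $(U,V)$ onto an open subset of $\R^2$, of class $W^{1,p}$ for all $p<\infty$ and with H\"older continuous inverse, such that $g=-2\Omega\,dU\,dV$ almost everywhere, with $\log\Omega$ bounded;
\item[(ii)] each of the two null line fields has exactly one integral curve through every point;
\item[(iii)] $g$ has no bubbles.
\end{enumerate}
\end{theorem}

Part (i) is a Lorentzian counterpart of the existence of isothermal coordinates on surfaces of bounded integral curvature \cite{Resh}. The assumption $g\in W^{1,2}_{\loc}$ cannot be traded for bounds on smooth approximations: in Appendix~\ref{S:flat} we show that a uniform limit of \emph{flat} metrics on $\R^2$ can have a bubble.

We do not settle the question in dimension three. Also, the metric of Theorem~\ref{T:main} is neither H\"older continuous nor Ricci flat, and we make no claim about those two smaller classes.

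\medskip
\noindent{\bf Outline of the proofs.}
A two-dimensional model shows where the difficulty lies.

\begin{example}\label{Ex:model}
The metric $g=-2\,du\,dv+2f(u,v)\,du^2$ has $\Ric=f_{vv}\,g$, and one family of its null curves solves $v'=f(u,v)$.

For $f=|v|^\alpha$ with $1/2<\alpha<1$ we get a variant of the example in \cite{CG}. The region between the minimal and the maximal solution from the origin is a bubble. Condition \eqref{E:SEC} holds wherever $v\ne0$. It fails in the sense of distributions, because $f$ is not concave in $v$.

For $f=3v/u$ on $\{u>0\}$ the metric is flat, and all the null curves $v=Cu^3$ issue from the origin. This time, however, $g$ is not continuous there.
\end{example}

To prove Theorem~\ref{T:main} we cut off the second example in two additional space directions, and we spread the cutoff over very many scales. This creates curvature of the wrong sign. The coefficient of $du^2$ in this error is absorbed by a background metric with positive definite Ricci tensor. The other components are far larger, and they are absorbed by a weak, thickened string around the $(u,v)$-plane.

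The construction rests on a margin between two sums. Suppose that, at transversal distance $ue^{-s}$, the quantity $uf_v$ changes by $\delta_s$. Up to powers of the background strength, the string which compensates for this changes the metric by $\sum s\,\delta_s^2$. Since the harmonic series diverges, this sum can be made arbitrarily small while $\sum\delta_s=3$.

For Theorem~\ref{T:surface} we estimate the double null coordinates of the mollified metrics and pass to the limit. This gives two foliations by null curves. A continuous line field can have integral curves which cross a tangent foliation, so one more step is needed. We exclude such curves by integrating over a thin strip alongside an arbitrary null curve. This device is due to Dafermos \cite{Daf}; see also \cite[Lemma~5.1]{BCS}.

\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{S:prel} contains definitions and curvature formulas. The background metric is built in Section~\ref{S:back}. Theorem~\ref{T:main} is proved in Section~\ref{S:bubble} and Theorem~\ref{T:surface} in Section~\ref{S:surf}. Appendix~\ref{S:flat} deals with limits of flat metrics.

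\section{Continuous Lorentzian Metrics}\label{S:prel}

\noindent{\bf Causal curves and bubbles.}
Metrics have signature $(-,+,\dots,+)$ and are time oriented. Let $g$ be continuous and let $\mathcal U$ be an open neighbourhood of $p$. We denote by $J^+(p;\mathcal U)$ the set consisting of $p$ and of the endpoints of future directed causal Lipschitz curves from $p$ in $\mathcal U$. We denote by $\check I^+(p;\mathcal U)$ the set of endpoints of piecewise $C^1$ curves from $p$ in $\mathcal U$ all of whose one-sided tangents are future directed timelike. This is the set $\check I^+$ of \cite{CG}, see \cite{GKSS}.

\begin{definition}
The future bubble of $p$ in $\mathcal U$ is $J^+(p;\mathcal U)\setminus\overline{\check I^+(p;\mathcal U)}$. The past bubble is defined dually. We say that $g$ \emph{has a bubble at $p$} if, for every $\mathcal U$, one of these two sets is nonempty.
\end{definition}

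The time separation $\tau(p,q)$ is the supremum of the Lorentzian lengths of the future directed causal curves from $p$ to $q$. It is $0$ if there is no such curve.

\medskip
\noindent{\bf Distributional curvature.}
The Christoffel symbols of a Geroch--Traschen metric are in $L^2_{\loc}$. Therefore
\begin{equation}\label{E:ric}
\Ric_{ab}=\partial_c\Gamma^c_{ab}-\partial_a\Gamma^c_{cb}+\Gamma^c_{cd}\Gamma^d_{ab}-\Gamma^c_{ad}\Gamma^d_{cb}
\end{equation}
is a distribution. Condition \eqref{E:SEC} means that $\Ric(X,X)$ is a nonnegative distribution for every smooth timelike vector field $X$.

\medskip
\noindent{\bf Three ways of changing a smooth metric.}
Products of one-forms are symmetric products, and $\Box=\tr\Hess$. In dimension four,
\begin{equation}\label{E:conf}
\Ric(e^{2\sigma}h)=\Ric(h)-2\Hess_h\sigma+2\,d\sigma^2-\big(\Box_h\sigma+2|d\sigma|_h^2\big)h.
\end{equation}
If $h=\gamma+\phi^2d\theta^2$ is a warped product and $\sigma$ is a function on its base, then
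\begin{equation}\label{E:warp}
\begin{aligned}
\Ric(h)&=\Ric(\gamma)-\phi^{-1}\Hess_\gamma\phi-(\phi^{-1}\Box_\gamma\phi)\,\phi^2d\theta^2,\\
\Hess_h\sigma&=\Hess_\gamma\sigma+\langle d\sigma,d\log\phi\rangle_\gamma\,\phi^2d\theta^2 .
\end{aligned}
\end{equation}
For these formulas see \cite[Chapters 1 and 9]{Besse}. The third change is a Kerr--Schild transformation. Its effect on the Ricci tensor is classical \cite{Xan}; we derive the form that we need.

\begin{lemma}\label{L:KS}
Let $|du|_h^2=0$. Put $B=\Hess u$, $\beta=\Box u$ and $D=\nabla_{\nabla u}$, all with respect to $h$, and let $\tilde h=h+2f\,du^2$. Then
\begin{equation}\label{E:KS}
\begin{aligned}
\Ric(\tilde h)-\Ric(h)={}&\big(-\Box f+2fD^2f+2\beta fDf\big)du^2\\
&+2\,du\,\big(d(Df)+\beta\,df-2B(\nabla f,\cdot)\big)\\
&+2(Df+\beta f)B+2fDB .
\end{aligned}
\end{equation}
If $D\sigma=0$, then $\Hess_{\tilde h}\sigma=\Hess_h\sigma+\langle df,d\sigma\rangle_h\,du^2$, while $\Box\sigma$ and $|d\sigma|^2$ are the same for the two metrics.
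\end{lemma}

\begin{proof}
Write $\ell=du$ and raise indices with $h$. Then $B_{ab}\ell^b=0$ and $\tilde h^{ab}=h^{ab}-2f\ell^a\ell^b$. The difference of the two connections is
\[
C^c_{ab}=\ell^cT_{ab}-f^c\ell_a\ell_b,\qquad T=2\,df\,du+2fB+2f(Df)\,du^2 .
\]
Since $T_{ab}\ell^b=(Df)\ell_a$, we have $C^c_{cb}=0$ and $C^c_{ad}C^d_{cb}=2(Df)^2\ell_a\ell_b$. The difference of the Ricci tensors is $\nabla_cC^c_{ab}-C^c_{ad}C^d_{cb}$, that is,
\[
\beta T+DT-(\Box f)\,du^2-2\,du\,B(\nabla f,\cdot)-2(Df)^2du^2 .
\]
Now use $D(du)=0$ and $D(df)=d(Df)-B(\nabla f,\cdot)$. The last assertion follows from the formulas for $C^c_{ab}$ and $\tilde h^{ab}$.
\end{proof}

\section{Existence of a Background with Positive Ricci Tensor}\label{S:back}

\begin{notation}
Points of $\R^4$ are written $p=(u,v,x)$ with $x\in\R^2$, and $(b,\theta)$ are the polar coordinates of $x$. The Minkowski metric is $\eta=-2\,du\,dv+|dx|^2$, with $\partial_u+\partial_v$ future directed. We write $|X|$ for the Euclidean norm of a vector, and $X^\perp$ for its component in the $x$-plane.

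All objects depend on a smoothing parameter $\eps\ge0$. We call one \emph{admissible} if it is defined for $(p,\eps)\ne0$, is invariant under the action of $O(2)$ on $x$, and has $p$-derivatives of all orders which are jointly continuous in $(p,\eps)$. Homogeneity refers to the pair $(p,\eps)$ and to Cartesian components.

Fix a positive admissible function $\rho$, homogeneous of degree one, such that
\[
\rho=u\quad\text{on}\quad\Cone:=\{|v|<u,\ b<u,\ \eps<u\}.
\]
For small $\rho$ put
\[
L=\log(1/\rho),\qquad\lambda=\log L,\qquad c=\lambda^{-1/4},\qquad\mu=\lambda^{-5/4}.
\]
Thus $c$ and $\mu$ are functions which tend to $0$ with $\rho$. The symbols $O$, $o$ and $\lesssim$ refer to $\rho\to0$ and are uniform in all variables.
\end{notation}

Let $\Ric'$ be the linearization of the Ricci tensor at $\eta$:
\[
2\Ric'(H)_{ab}=\partial^c\partial_aH_{cb}+\partial^c\partial_bH_{ca}-\Box H_{ab}-\partial_a\partial_b\tr H .
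\]
It vanishes on the tensors $(\mathcal L\xi)_{ab}=\partial_a\xi_b+\partial_b\xi_a$.

\begin{lemma}\label{L:H}
There are $\kappa\in(0,1)$ and an admissible symmetric tensor $H$, homogeneous of degree zero, such that
\begin{itemize}
\item[(H.1)] $\Ric'(H)(X,X)\ge\kappa\rho^{-2}|X|^2$ for all vectors $X$;
\item[(H.2)] $H(\partial_v,\cdot)=0$ on $\Cone$;
\item[(H.3)] $H(\partial_u,\partial_{x^i})=0$ on $\Cone\cap\{v=0\}$, for $i=1,2$;
\item[(H.4)] $H_{uu}=0$ on the ray $\{u>0,\ v=b=\eps=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\sf Step 1: Averaging Newtonian fields.}
For a future directed unit timelike vector $w$ let
\[
e_w=\eta+2\,\eta(w,\cdot)^2,\qquad d_w(p)^2=\eta(p,p)+\eta(p,w)^2 .
\]
In inertial coordinates $(t,y)$ with $w=\partial_t$ we have $e_w=dt^2+|dy|^2$ and $d_w=|y|$. For any function $\Phi(y)$, the formula above gives $\Ric'(-2\Phi e_w)=(\Delta\Phi)e_w$.

Let $\nu$ be an $O(2)$-invariant probability measure on the unit hyperboloid, with smooth compactly supported density. Set
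\[
H^0(p,\eps)=-\int\log\big(d_w(p)^2+\eps^2\big)\,e_w\,d\nu(w).
\]
This tensor is admissible. The claim is clear unless $\eps=0$ and $p$ is timelike. Near such a point, write $p=\pm t\Lambda_pw_0$, where $w_0$ is fixed, and $t>0$ and the Lorentz transformation $\Lambda_p$ depend smoothly on $p$. After the substitution $w=\Lambda_pw'$, the logarithm becomes $\log(t^2d_{w'}(w_0)^2+\eps^2)$. It is dominated by an integrable function, and its $t$-derivatives are bounded. The remaining factors are smooth, so dominated convergence applies.

For $\eps>0$ we have
\[
\Ric'(H^0)=\int\frac{d_w^2+3\eps^2}{(d_w^2+\eps^2)^2}\,e_w\,d\nu(w).
\]
Since $d_w^2+\eps^2\lesssim\rho^2$, the tensor $H^0$ satisfies (H.1). By continuity it does so also for $\eps=0$.

{\sf Step 2: Homogeneity.}
We have $H^0(sp,s\eps)=H^0(p,\eps)+A\log s$, with a constant invariant tensor $A$. The tensor $\mathcal L\big(\tfrac12(\log\rho)A(p,\cdot)\big)$ scales in the same way. Subtracting it from $H^0$, we obtain a tensor $H^1$ which is homogeneous of degree zero and satisfies (H.1).

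{\sf Step 3: Choice of gauge.}
On $\{u>0\}$ define
\begin{gather*}
\xi_v=\frac12\int_0^vH^1_{vv}\,dv',\qquad
\xi_i=\int_0^v(H^1_{vi}-\partial_i\xi_v)\,dv',\\
\xi_u=\frac{a_0u}{2}+\int_0^1H^1_{ui}(u,0,sx,\eps)\,x^i\,ds+\int_0^v(H^1_{vu}-\partial_u\xi_v)\,dv',
\end{gather*}
where $a_0$ is the constant value of $H^1_{uu}$ on the ray in (H.4). The form $H^1_{ui}\,dx^i$ on the $x$-plane is $O(2)$-invariant, hence radial and closed. It follows that $H^1-\mathcal L\xi$ satisfies (H.2)--(H.4).

Multiply $\xi$ by an admissible cutoff of degree zero, supported in $\{u>0\}$ and equal to $1$ on $\Cone$. Then $H=H^1-\mathcal L\xi$ has all the required properties.
\end{proof}

Our background metric is $h_0=\eta+cH$. For $k\ge1$ we have $|\partial^kc|\lesssim c\rho^{-k}/L$. Hence
\begin{equation}\label{E:ric0}
\Ric(h_0)=c\Ric'(H)+o(c\rho^{-2}).
\end{equation}

By $O(2)$-invariance, $h_0=\gamma+\phi^2d\theta^2$ on $\{b>0\}$, where $\gamma$ is a metric in the variables $(u,v,b)$. The coefficients of $\gamma$ and the function $\phi^2/b^2$ are Cartesian components of $h_0$ at $x=(b,0)$. They therefore extend smoothly to $b\le0$, as even or odd functions. A function which is odd in $b$ gains a factor $b/\rho$ in the estimates. With indices $\alpha,\alpha'\in\{u,v\}$ and $\omega=\log(\phi/b)$, this gives
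\begin{equation}\label{E:parity}
\begin{gathered}
\Gamma(\gamma),\ \omega_\alpha=O(c/\rho),\qquad
\Gamma^b_{\alpha\alpha'},\ \Gamma^b_{bb},\ \omega_b=O(cb/\rho^2),\\
\gamma^{\alpha b}=O(cb/\rho),\qquad \rho_b=O(b/\rho).
\end{gathered}
\end{equation}

\section{A Bubble under the Strong Energy Condition}\label{S:bubble}

We modify $h_0$ by means of two functions, $\sigma$ and $f$. The computations are made on $\{b>0\}$. The resulting inequalities extend to $b=0$ by continuity.

\subsection{The string}

Put
\begin{equation}\label{E:sigma}
r=(b^2+\rho^4)^{1/2},\qquad j=\sqrt L+\log\frac\rho r,\qquad m=\frac\mu j,\qquad
\sigma=\mu\log\frac{\sqrt L+L}{j}.
\end{equation}
Then $\rho^2\le r\lesssim\rho$ and $\sqrt L-O(1)\le j\le\sqrt L+L$. In particular $0\le\sigma\lesssim\mu\lambda=c$ and $m=o(c)$. Define
\[
h_1=\gamma+\phi_1^2\,d\theta^2,\qquad\phi_1=e^{-3\sigma}\phi .
\]
The function $\sigma$ is a smooth function of $(\rho,b^2)$ and vanishes for $b=0$. So $h_1-h_0$ is a smooth multiple of $b^4d\theta^2=(x^1dx^2-x^2dx^1)^2$, and $h_1$ is smooth across $b=0$.

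We measure errors by the positive definite form
\[
Q(X)=\frac c{\rho^2}\,|X|^2+\frac m{r^2}\,|X^\perp|^2 .
\]
A symmetric tensor $T$ is \emph{negligible} if $|T(X,X)|\le o(1)Q(X)$. We write $T\approx T'$ if $T-T'$ is negligible. In the coframe $du,dv,db,b\,d\theta$, each of the following is negligible:
\begin{itemize}
\item any component of size $o(c/\rho^2)$;
\item a purely transversal component of size $o(m/r^2)$;
\item a mixed component of size $o(\sqrt{cm}/(\rho r))$.
\end{itemize}

\begin{lemma}\label{L:string}
We have
\begin{gather}
\Ric(h_1)-2\Hess_{h_1}\sigma+2\,d\sigma^2\ge(\kappa-o(1))\,Q,\label{E:string1}\\
\Box_{h_1}\sigma+2|d\sigma|^2_{h_1}\ge(1-o(1))\frac m{jr^2}-O\Big(\frac m{\rho^2}\Big).\label{E:string2}
\end{gather}
\end{lemma}

\begin{proof}
{\sf Step 1: Derivatives of $\sigma$.}
Write $\sigma=S(\rho,b)$, treating $\rho$ and $b$ as independent variables. Then
\[
S_b=\frac{mb}{r^2},\qquad S_{bb}=\frac m{r^4}\Big(r^2-2b^2+\frac{b^2}j\Big).
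\]
Consequently
\begin{equation}\label{E:Sbb}
\frac{S_b}b=\frac m{r^2},\qquad|S_{bb}|\le\frac m{r^2},\qquad
S_{bb}+\frac{S_b}b\ge\frac m{jr^2},\qquad S_b^2\le\mu\,\frac m{jr^2}.
\end{equation}

For $k=1,2$, the $k$-th $\rho$-derivatives of $j$ and of $\sqrt L+L$ are $O(\rho^{-k})$, and that of $\mu$ is $O(\mu\rho^{-k}/(L\lambda))$. Since $\sigma/\mu\lesssim\lambda$ and $j\le2L$, we get
\[
S_\rho=O(m/\rho),\qquad S_{\rho\rho}=O(m/\rho^2),\qquad S_{\rho b}=O\big(mb/(\rho r^2)\big).
\]
The first bound improves to $S_\rho=O(mb^2/(\rho r^2))$. For $b\ge\rho^2$ this is the same estimate. For $b\le\rho^2$ it follows by integrating $S_{\rho b}$ from $b=0$, where $S_\rho=0$; in this range $m$ and $r$ vary by bounded factors.

The chain rule and \eqref{E:parity} now give
\begin{equation}\label{E:dsigma}
\begin{gathered}
\sigma_\alpha=O\Big(\frac{mb^2}{\rho r^2}\Big),\qquad
\sigma_b=S_b+O\Big(\frac{mb}{\rho^2}\Big),\\
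\sigma_{\alpha\alpha'}=O\Big(\frac m{\rho^2}\Big),\qquad
\sigma_{\alpha b}=O\Big(\frac m{\rho r}\Big),\qquad
\sigma_{bb}=S_{bb}+O\Big(\frac m{\rho^2}\Big).
\end{gathered}
\end{equation}

{\sf Step 2: Curvature.}
Let $\Err$ denote any symmetric tensor in the variables $(u,v,b)$ such that
\[
\Err_{\alpha\alpha'},\ \Err_{bb}=O(m/\rho^2),\qquad\Err_{\alpha b}=O(m/(\rho r)).
\]
Such a tensor is negligible, because $m=o(c)$. Moreover $\tr_\gamma\Err=O(m/\rho^2)$, by the bound on $\gamma^{\alpha b}$. From \eqref{E:parity}, \eqref{E:dsigma} and $d\log\phi=db/b+d\omega$ we obtain
\begin{equation}\label{E:three}
\Hess_\gamma\sigma=S_{bb}\,db^2+\Err,\qquad
d\sigma\,d\log\phi=\frac{S_b}b\,db^2+\Err,\qquad
d\sigma^2=S_b^2\,db^2+\Err .
\end{equation}

By \eqref{E:warp}, replacing $\phi$ by $\phi_1$ adds the tensor
\[
3\Hess_\gamma\sigma+6\,d\sigma\,d\log\phi-9\,d\sigma^2
\]
to the Ricci tensor in the base directions. It adds the trace of this tensor to the Ricci curvature in the unit angular direction. Since $\gamma^{bb}$, $\phi/b$ and $\phi_1/b$ tend to $1$, the left side of \eqref{E:string1} is
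\[
\approx\Ric(h_0)+\Big(S_{bb}+6\frac{S_b}b\Big)db^2+\Big(3S_{bb}+4\frac{S_b}b\Big)b^2d\theta^2 .
\]
Both brackets are at least $m/r^2$ by \eqref{E:Sbb}. Together with \eqref{E:ric0} and (H.1), this proves \eqref{E:string1}.

By \eqref{E:warp} and \eqref{E:three}, the left side of \eqref{E:string2} equals
\[
\tr_\gamma\big(\Hess_\gamma\sigma+d\sigma\,d\log\phi-d\sigma^2\big)
=\gamma^{bb}\Big(S_{bb}+\frac{S_b}b-S_b^2\Big)+O\Big(\frac m{\rho^2}\Big).
\]
We conclude by \eqref{E:Sbb}.
\end{proof}

\subsection{Opening the light cone}

Fix an even smooth function $\chi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. On $\Cone$, where $\rho=u$, put
\[
b_s=ue^{-s},\qquad v_s=\sqrt\lambda\,s\,ue^{-2s}=\sqrt\lambda\,s\,b_s^2/u,
\]
and
\begin{equation}\label{E:f}
f=\chi\Big(\frac\eps{u^2}\Big)\,\frac{6v}{\lambda u}\int_{\sqrt L}^{L/4}\chi\Big(\frac b{b_s}\Big)\chi\Big(\frac v{v_s}\Big)\frac{ds}s .
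\end{equation}
The normalization is such that
\begin{equation}\label{E:norm}
\frac6\lambda\int_{\sqrt L}^{L/4}\frac{ds}s=3-o(1).
\end{equation}
Let $\delta=e^{-\sqrt L}$. On $\supp f$ we have $b,|v|,\eps\le\delta u$. We can therefore extend $f$ by zero outside $\Cone$. Define
\[
h_2=h_1+2f\,du^2 .
\]

\begin{lemma}\label{L:f}
On $\supp f$ the following estimates hold:
\begin{gather}
f=O(\delta),\qquad f_u=O(\delta/u),\qquad f_v=O(1/u),\label{E:f1}\\
|f_{bb}|+\frac{|f_b|}b=o\Big(\frac c{u^2}\Big),\qquad
f_{vb}=o\Big(\frac{\sqrt{cm}}{ur}\Big),\qquad
|f_{vv}|+\frac1{u^2}=o\Big(\frac m{jr^2}\Big).\label{E:f2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{E:f1} follow from \eqref{E:norm} and $|v|\le\delta u$. For $f_u$ we also use that $u\partial_u$ is bounded on the logarithms of $b_s$, $v_s$, $\lambda$ and $L$.

Both $b_s$ and $v_s$ decrease in $s$. Given a point of $\supp f$, let $t$ be the largest $s\in[\sqrt L,L/4]$ such that $b\le b_s$ and $|v|\le v_s$. Only the values $s\le t$ contribute to the derivatives of \eqref{E:f}. For $k,l\in\{1,2\}$ we have $\int_{\sqrt L}^te^{ks}s^{-l}ds\lesssim e^{kt}t^{-l}$. Also $\chi'(b/b_s)=0$ unless $b\ge b_s/2$. Hence
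\begin{gather*}
|f_{bb}|+\frac{|f_b|}b\lesssim\frac{v_t}{\lambda u\,t\,b_t^2}=\frac1{\sqrt\lambda\,u^2},\qquad
|f_{vb}|\lesssim\frac1{\lambda u\,t\,b_t},\\
|f_{vv}|\lesssim\frac1{\lambda u\,t\,v_t}=\frac1{\lambda^{3/2}(t\,b_t)^2}.
\end{gather*}

Since $b_t\ge u^{5/4}\ge u^2$, we have $r\le\sqrt2\,b_t$. The function $r\mapsto r(\sqrt L+\log(u/r))$ is increasing for $r\le u$, so $jr\lesssim t\,b_t$. It remains to compare the three bounds with
\[
\frac c{u^2}=\frac1{\lambda^{1/4}u^2},\qquad
\frac{\sqrt{cm}}{ur}=\frac{\sqrt j}{\lambda^{3/4}u\,jr},\qquad
\frac m{jr^2}=\frac1{\lambda^{5/4}(jr)^2}.
\]
In each case we gain at least a factor $\lambda^{-1/4}$. Finally $jr\lesssim L\delta u$, which gives $u^{-2}=o(m/(jr^2))$.
\end{proof}

\begin{lemma}\label{L:open}
There is a function $\Lambda=o(m/(jr^2))$ such that
\[
\Ric(h_2)\approx\Ric(h_1)+\Lambda h_2 .
\]
Moreover $\Hess_{h_2}\sigma\approx\Hess_{h_1}\sigma$, while $\Box\sigma$ and $|d\sigma|^2$ are the same for $h_1$ and $h_2$.
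\end{lemma}

\begin{proof}
It suffices to work on $\supp f$.

{\sf Step 1: The metric $h_1$ in $\Cone$.}
By (H.2),
\begin{equation}\label{E:form}
h_1=-2\,du\,dv+2F\,du^2+2W\,du\,db+E\,db^2+\phi_1^2d\theta^2,
\end{equation}
where $2F=cH_{uu}$, $W=cH_{ub}$ and $E=1+cH_{bb}$. The volume density is $\mathcal V=\sqrt E\,\phi_1$. In the variables $(u,v,b)$, the inverse metric has $h_1^{uu}=h_1^{ub}=0$ and
\[
h_1^{uv}=-1,\qquad h_1^{vv}=-2F+W^2/E,\qquad h_1^{vb}=W/E,\qquad h_1^{bb}=1/E .
\]
The function $W$ vanishes for $b=0$ by symmetry, and for $v=0$ by (H.3). So, throughout $\Cone$,
\begin{equation}\label{E:W}
W=O(cb|v|/u^2),\qquad W_b=O(c|v|/u^2),\qquad W_v=O(cb/u^2).
\end{equation}

The tensor $u\,\partial_uH$ is continuous and homogeneous of degree zero, and it vanishes on the ray $\{v=b=\eps=0\}$. Hence it is $o(1)$ on $\supp f$. In $\Cone$ we also have $\sigma_v=0$ and $\sigma_u=O(m/u)$. Thus, on $\supp f$,
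\begin{equation}\label{E:vol}
\partial_u\log\mathcal V=o(c/u),\qquad\partial_v\log\mathcal V=O(c/u),\qquad\partial_b\log\mathcal V=O(1/b).
\end{equation}

We apply Lemma~\ref{L:KS} with $h=h_1$. Here $\nabla u=-\partial_v$, so $Df=-f_v$, $D^2f=f_{vv}$ and
\[
B=-\tfrac12\partial_vh_1=-F_v\,du^2-W_v\,du\,db-\tfrac12E_v\,db^2-\tfrac12\partial_v(\phi_1^2)\,d\theta^2 .
\]
In particular $B$ and $\beta$ are $O(c/u)$, and $DB=\frac12\partial_v^2h_1-2B^2=O(c/u^2)$.

{\sf Step 2: The terms of \eqref{E:KS}.}
Expand $\Box f$ in divergence form. By \eqref{E:W}, \eqref{E:vol} and Lemma~\ref{L:f},
\[
\Box f=-2f_{uv}+h_1^{vv}f_{vv}-2F_vf_v+o(c/u^2).
\]
The vector $\nabla f$ has $u$-component $-f_v$ and $b$-component $O(\delta/u)$, and $B(\partial_v,\cdot)=0$. By \eqref{E:f2}, the term $f_{vb}\,du\,db$ is negligible, and so are transversal terms of size $O(u^{-2})$. We obtain
\begin{align*}
(-\Box f+2fD^2f+2\beta fDf)\,du^2&\approx\big(2f_{uv}+(2f-h_1^{vv})f_{vv}+2F_vf_v\big)du^2,\\
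2\,du\,d(Df)&\approx-2f_{uv}\,du^2-2f_{vv}\,du\,dv,\\
2\beta\,du\,df&\approx2\beta f_v\,du\,dv,\\
-4\,du\,B(\nabla f,\cdot)&\approx-4F_vf_v\,du^2,\\
2(Df+\beta f)B+2fDB&\approx2F_vf_v\,du^2 .
\end{align*}
In the sum, the terms with $f_{uv}$ cancel, and so do those with $F_vf_v$.

Put $\Pi=E\,(db+E^{-1}W\,du)^2+\phi_1^2d\theta^2$. Then
\[
h_2-\Pi=(2f-h_1^{vv})\,du^2-2\,du\,dv .
\]
Since $2f-h_1^{vv}=o(1)$ and $\beta f_v=O(c/u^2)$, we arrive at
\[
\Ric(h_2)-\Ric(h_1)\approx\Lambda\,(h_2-\Pi),\qquad\Lambda:=f_{vv}-\beta f_v .
\]
By \eqref{E:f2}, $\Lambda=o(m/(jr^2))$. By \eqref{E:W}, $\Pi(X,X)\lesssim|X^\perp|^2+r^2u^{-2}|X|^2$. Hence $\Lambda\Pi$ is negligible.

{\sf Step 3: The Hessian of $\sigma$.}
We have $D\sigma=0$, and
\[
\langle df,d\sigma\rangle_{h_1}=-f_v\sigma_u+E^{-1}(Wf_v+f_b)\sigma_b=O(m/u^2).
\]
The last part of Lemma~\ref{L:KS} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

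Let $g_\eps$ be the metric $e^{2\sigma}h_2$ at the parameter value $\eps$. Put $g=g_0$, with $g(0)=\eta$. We take a sufficiently small ball $M$ and sufficiently small $\eps$.

{\sf Step 1: The pointwise energy condition.}
Let $X$ be causal, so that $h_2(X,X)\le0$. By \eqref{E:conf} and Lemmas~\ref{L:string} and~\ref{L:open},
\[
\Ric(g_\eps)(X,X)\ge(\kappa-o(1))\,Q(X)+\Big((1-o(1))\frac m{jr^2}-O\Big(\frac m{\rho^2}\Big)\Big)|h_2(X,X)| .
\]
The term $O(m/\rho^2)|h_2(X,X)|$ is $o(1)Q(X)$. Therefore $\Ric(g_\eps)(X,X)\ge\frac\kappa2Q(X)$ when $\rho$ is small. This proves (i).

For $\eps>0$ the metric $g_\eps$ is smooth on all of $M$. Since $g_\eps=\eta+O(c)$, the map $(p,\eps)\mapsto g_\eps(p)$ is continuous also at the origin. Hence $g$ is continuous and $g_\eps\to g$ uniformly. This proves (iii).

{\sf Step 2: The distributional energy condition.}
By \eqref{E:dsigma} and Lemma~\ref{L:f}, the first derivatives of $h_0$, $\sigma$ and $f$ are $O(1/r)$. The Cartesian components of $b^2d\theta^2$ have derivatives $O(1/b)$, and in $h_1-h_0$ they are multiplied by $O(\sigma)$. We have $\sigma/b\lesssim1/r$; for $b\le\rho^2$ this follows by integrating $S_b$. So $|\partial g|\lesssim1/r$.

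Now $r^2\gtrsim b^2+(u^2+v^2)^2$. The integral of $r^{-2}$ in $x$ is therefore $O(1+|\log(u^2+v^2)|)$, which is integrable in $(u,v)$. A point is removable for $W^{1,2}$, so $g\in W^{1,2}(M)$.

Let $X$ be a smooth timelike field and let $\zeta\ge0$ be a test function. Put $\zeta_k=(1-\chi(k|p|))\zeta$. Then $\zeta_k\to\zeta$ in $W^{1,2}(\R^4)$, and boundedly almost everywhere. By \eqref{E:ric} and (i),
\[
\langle\Ric(X,X),\zeta\rangle=\lim_k\,\langle\Ric(X,X),\zeta_k\rangle\ge0 .
\]
This proves (ii).

{\sf Step 3: A spacelike barrier.}
From now on $\eps=0$. The metrics $g$ and $h_2$ have the same causal curves. Let
\[
Z=u^2+\frac{b^2}{8u}.
\]
We claim that $d(v-Z)$ is timelike on $\Cone\cap\{v=Z\}$. By \eqref{E:form},
\[
\tfrac12|d(v-Z)|^2_{h_2}=Z_u+\frac{(Z_b-W)^2}{2E}-F-f .
\]
By (H.4) and symmetry, $|F|\lesssim c(|v|/u+b^2/u^2)$. By \eqref{E:W}, $|W|\lesssim cb/u$. Also $Z_u+\frac12Z_b^2=2u-\frac3{32}b^2/u^2$. So on $\{v=Z\}$ we have
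\[
\tfrac12|d(v-Z)|^2_{h_2}\le(2+o(1))\,u-\frac{b^2}{12u^2}-f .
\]

If $b^2\ge36u^3$, the right side is negative, because $f\ge0$ for $v\ge0$. If $b^2\le36u^3$, then $u^2\le v\le6u^2$. Since $b_{L/4}=u^{5/4}$ and $v_{L/4}\ge u^{3/2}$, all the cutoffs in \eqref{E:f} then equal $1$. By \eqref{E:norm} we get $f\ge(3-o(1))u$, and the right side is again negative. This proves the claim.

The form $d(v-Z)$ is positive on the future directed null vector $\partial_v$. Hence, near $\Cone\cap\{v=Z\}$, the function $v-Z$ increases along future directed causal curves.

{\sf Step 4: The bubble.}
For each unit vector $e\in\R^2$, the function $v+u/16-e\cdot x/4$ has $\eta$-timelike differential. As $M$ is small, it increases along future directed $g$-causal curves. Therefore
\begin{equation}\label{E:wide}
J^+(0;M)\subset\{v\ge b/4-u/16\}.
\end{equation}

Let $K=\{u>0,\ b\le u,\ -u\le v\le Z\}\cap M$, so that $K\cup\{0\}$ is closed in $M$. Consider a future directed causal curve from $0$ which begins with a $C^1$ timelike piece. Its initial velocity satisfies $\dot u>0$ and $2\dot u\dot v>|\dot x|^2$. Hence $v>Z$ for small positive times. The curve never returns to $0$, because $u+v$ increases along it.

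Suppose that the curve meets $K$, and consider the first point where it does. By \eqref{E:wide}, this point has $v>-u$. It also has $b<u$, since $b=u$ would give $v\ge3u/16>Z$. So it lies in $\Cone$. Thus $v-Z$ is positive just before this point and vanishes at it. This contradicts Step~3. We conclude that $K$ is disjoint from $\check I^+(0;M)$, and from $J^+(p;M)$ for every $p\in\check I^+(0;M)$.

On the other hand, the ray $\{u\ge0,\ v=b=0\}$ is null, since $F=f=0$ on it. For small $u_0>0$ let $q=(u_0,u_0^2/2,0)$, an interior point of $K$. We reach $q$ from $(u_0/2,0,0)$ by following first the ray and then $\partial_v$. This is a broken null curve in the region where $g$ is smooth. Hence a whole neighbourhood of $q$ lies in the chronological future of $(u_0/2,0,0)$, and so in $J^+(0;M)$.

Thus $q$ is an interior point of the future bubble of $0$. Letting $u_0\to0$, we see that the same holds in every neighbourhood of $0$. Finally $\tau(0,q)>0$, whereas $\tau(p_k,q)=0$ for the points $p_k=(1/k,1/k,0)\to0$. This proves (iv). \qed

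\section{Absence of Bubbles on Surfaces}\label{S:surf}

In this section we prove Theorem~\ref{T:surface}. The statement is local. After an affine change of coordinates and multiplication by a constant, we may assume that $g$ is defined near $[-4,4]^2$ and is as close to $-2\,dx\,dy$ as we wish. Then
\begin{equation}\label{E:frame}
g=-2\,\theta^+\theta^-,\qquad\theta^+=A\,(dx-\bar a\,dy),\qquad\theta^-=dy-a\,dx .
\end{equation}
Here $A$, $a$ and $\bar a$ are smooth functions of the coefficients of $g$, with $\frac12<A<2$ and $|a|,|\bar a|<\frac1{10}$. The null curves are the solutions of $dy/dx=a$ and of $dx/dy=\bar a$.

\subsection{Double null coordinates}

Let $g_k$ be mollifications of $g$, and let $K_k$ be their Gauss curvatures.

\begin{lemma}\label{L:L1}
The functions $K_k$ are bounded in $L^1([-4,4]^2)$.
\end{lemma}

\begin{proof}
For a smooth metric on a surface, with Gauss curvature $K$,
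\[
K\det g=Pg+q(g),\qquad Pg=\partial_x\partial_yg_{12}-\tfrac12\partial_x^2g_{22}-\tfrac12\partial_y^2g_{11}.
\]
The term $q(g)$ is quadratic in $\partial g$, with coefficients which are smooth in $g$. Since $\Ric=Kg$, we have $Pg=w(g)\Ric(X,X)-q(g)$, where $w(g)=\det g/g(X,X)$.

By \eqref{E:ric}, the distribution $\Ric(X,X)$ extends continuously to compactly supported functions in $C^0\cap W^{1,2}$. On these functions it is still given by integration against the same measure. We apply the last identity to $g_k$ and pass to the limit. For every test function $\zeta$ this gives
\[
\langle Pg,\zeta\rangle=\langle\Ric(X,X),w(g)\zeta\rangle-\int q(g)\zeta .
\]
So $Pg$ is a measure. The operator $P$ has constant coefficients, hence $Pg_k$ is bounded in $L^1$. The same is true of $q(g_k)$.
\end{proof}

\begin{lemma}\label{L:coord}
There is an injective map $(U,V):[-1,1]^2\to\R^2$, of class $W^{1,p}$ for every $p<\infty$ and with H\"older continuous inverse, such that almost everywhere
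\[
dU=R^+\theta^+,\qquad dV=R^-\theta^-,\qquad R^\pm>0,\qquad C^{-1}\le R^+R^-\le C .
\]
\end{lemma}

\begin{proof}
In the first two steps we work with $g_k$ and omit the index. The constants do not depend on $k$.

{\sf Step 1: The connection form.}
Let $\omega$ be the one-form determined by $d\theta^\pm=\pm\omega\wedge\theta^\pm$. Then $|\omega|\le C|\partial g|$, and $d\omega$ is, up to sign, the Gauss curvature times the area form. Let $\zeta\in C_c^\infty((-4,4)^2)$ equal $1$ on $[-3,3]^2$. The form $\zeta\omega$ is bounded in $L^2$. Write $d(\zeta\omega)=\varrho\,dx\wedge dy$. By Lemma~\ref{L:L1}, $\varrho$ is bounded in $L^1$.

Consider the Helmholtz decomposition on the plane,
\[
\zeta\omega=d\psi+\omega',\qquad\omega'=\frac1{2\pi}\int\varrho(z)\,d\arg(\cdot-z)\,dz .
\]
It is orthogonal in $L^2$, so $\|d\psi\|_{L^2}\le C$. Normalize $\psi$ to have mean zero on $[-3,3]^2$. By Trudinger's inequality \cite{Tru}, exponentials of functions in a bounded subset of $W^{1,2}$ of a square are bounded in every $L^p$. Thus
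\begin{equation}\label{E:tru}
\|e^{|\psi|}\|_{L^p([-3,3]^2)}\le C_p\qquad\text{for every }p<\infty .
\end{equation}

Let $\Gamma$ be a $C^1$ graph over an interval of either axis. If $z\notin\Gamma$, then $\Gamma$ misses a half-line from $z$, and so $|\int_\Gamma d\arg(\cdot-z)|\le2\pi$. By Fubini's theorem,
\begin{equation}\label{E:graph}
\Big|\int_\Gamma\omega'\Big|\le\|\varrho\|_{L^1}\le C .
\end{equation}

{\sf Step 2: Coordinates for the smooth metrics.}
Let $V$ be constant on the solutions of $dy/dx=a$, and let $U$ be constant on those of $dx/dy=\bar a$, with
\[
V(0,y)=\int_0^ye^{\psi(0,s)}ds,\qquad U(x,0)=\int_0^x(Ae^{-\psi})(s,0)\,ds .
\]
These functions are smooth on $[-2,2]^2$. We have $dU=R^+\theta^+$ and $dV=R^-\theta^-$, with $R^\pm>0$.

From $ddV=0$ we get $d\log R^-=\omega$ along the level curves of $V$. Moreover $\log R^-=\psi$ on $\{x=0\}$. By \eqref{E:graph}, $|\log R^--\psi|\le C$. In the same way $|\log R^++\psi|\le C$. So the Jacobian of $\Phi=(U,V)$ is bounded above and below, and
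\[
|D\Phi|+|(D\Phi)^{-1}|\le Ce^{|\psi|}.
\]
By \eqref{E:tru}, $\Phi$ is bounded in every $W^{1,p}$.

The level curves of $U$ through $(\pm\frac32,0)$ and of $V$ through $(0,\pm\frac32)$ bound a region which contains $[-1,1]^2$ and lies in $[-2,2]^2$. The map $\Phi$ sends it diffeomorphically onto a rectangle. The sides of this rectangle are bounded above and its area is bounded below. Hence its sides are also bounded below. By a change of variables, $\Phi^{-1}$ is bounded in every $W^{1,p}$ on the rectangle. Morrey's inequality gives, for $p>2$,
\[
|z-z'|\le C_p\,|\Phi(z)-\Phi(z')|^{1-2/p}\qquad\text{for }z,z'\in[-1,1]^2 .
\]

{\sf Step 3: Passage to the limit.}
A subsequence of the maps $\Phi_k$ converges uniformly, and weakly in every $W^{1,p}$. The last inequality passes to the limit. The forms $\theta_k^\pm$ converge uniformly, so the limit satisfies $dU=R^+\theta^+$ and $dV=R^-\theta^-$ with $R^\pm\ge0$. The bounds on $R^+R^-$ follow from the weak continuity of the Jacobian.
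\end{proof}

By invariance of domain, this proves Theorem~\ref{T:surface}(i), with $\Omega=1/(R^+R^-)$.

\subsection{Uniqueness of null curves}

The equation $V_x+aV_y=0$ is known only almost everywhere. We now transfer it to every single null curve, by the strip argument of \cite{Daf,BCS}.

\begin{lemma}\label{L:strip}
In $(-1,1)^2$, the function $V$ is constant along every solution of $dy/dx=a$, and $U$ is constant along every solution of $dx/dy=\bar a$.
\end{lemma}

\begin{proof}
Let $y=\gamma(x)$, $x\in[x_0,x_1]$, be a solution. In the variables $(x,s)$ we have, almost everywhere,
\[
\frac{\partial}{\partial x}V(x,\gamma(x)+s)=V_y(x,\gamma(x)+s)\,\big[a(x,\gamma(x))-a(x,\gamma(x)+s)\big].
\]
Let $\Sigma_h$ be the strip $\{x_0<x<x_1,\ \gamma(x)<y<\gamma(x)+h\}$. Since $a\in C^0\cap W^{1,2}$, for almost every $x$ and all $s\in(0,h)$ the bracket is bounded by $\int_0^h|a_y(x,\gamma(x)+s')|\,ds'$. The Cauchy--Schwarz inequality gives
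\[
\Big|\frac1h\int_0^h\big[V(x_1,\gamma(x_1)+s)-V(x_0,\gamma(x_0)+s)\big]ds\Big|
\le\|V_y\|_{L^2(\Sigma_h)}\|a_y\|_{L^2(\Sigma_h)} .
\]
The right side tends to $0$ with $h$, and $V$ is continuous. The argument for $U$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:surface}(ii) and (iii)]
Suppose that two solutions of $dy/dx=a$ through the origin differ at some small $x_1$. By Peano's theorem there is a solution of $dx/dy=\bar a$ through the point of the first curve with abscissa $x_1$. It meets the second curve at a different point. By Lemma~\ref{L:strip}, these two points have the same image under $(U,V)$. This contradicts Lemma~\ref{L:coord}. The other family is treated in the same way. As the origin was an arbitrary point, (ii) follows.

For (iii), let $\mathcal U=\{|x+y|<r_0,\ |x-y|<2r_0\}$ with $r_0$ small. We may assume that the future cone is spanned by $(1,a)$ and $(\bar a,1)$. Choose smooth functions $a_k^-<a<a_k^+$ and $\bar a_k^-<\bar a<\bar a_k^+$, converging uniformly to $a$ and $\bar a$. Let $S_k^\pm$ be the closed sector of $\mathcal U$ between the forward integral curves from $0$ of the fields $(1,a_k^\pm)$ and $(\bar a_k^\pm,1)$.

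The fields with the sign $-$ span a strictly wider cone than that of $g$, so $J^+(0;\mathcal U)\subset S_k^-$. The fields with the sign $+$ are timelike. Every nonzero point of $S_k^+$ is reached by following one of them and then the other, so it lies in $\check I^+(0;\mathcal U)$.

By (ii) and the Arzel\`a--Ascoli theorem, the sides of $S_k^+$ and of $S_k^-$ converge to the same two curves. Hence $J^+(0;\mathcal U)\subset\overline{\check I^+(0;\mathcal U)}$. The same argument applies to the past.
\end{proof}

\appendix

\section{From flat metrics to a bubbling limit}\label{S:flat}

The following example shows that the regularity $g\in W^{1,2}_{\loc}$ plays an essential role in Theorem~\ref{T:surface}. It is a Lorentzian version of a familiar procedure, the extension to the plane of a singular homeomorphism of the line given by a Riesz product; compare \cite{BA,Carl}.

\begin{proposition}
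There are smooth flat Lorentzian metrics on $\R^2$ which converge uniformly to a Lorentzian metric with a bubble.
\end{proposition}

\begin{proof}
{\sf Step 1: Building blocks.}
Fix a small $\delta_0>0$ and let $\eps_k=\delta_0/\sqrt k$. Let $Z_k\ge1+\eps_k^2/4$ be the mean of $e^{\eps_k\cos s}$. Let $P_k^\pm$ be the periodic primitives of $Z_k^{-1}e^{\pm\eps_k\cos s}-1$ which vanish at $0$. They are $O(\eps_k)$ in $C^2$.

Take $\chi$ as in Section~\ref{S:bubble}, and start from $U_0=x$ and $G_0=\delta_0x$. For rapidly increasing integers $N_k$, define
\begin{align*}
U_k&=U_{k-1}+N_k^{-1}\chi(N_ky)\,P_k^+(N_kx)\,\partial_xU_{k-1},\\
G_k&=G_{k-1}+N_k^{-1}\chi(N_ky)\,P_k^-(N_kx)\,\partial_xG_{k-1},\\
V_k&=y/\partial_xU_k-G_k,\qquad g_k=-2\,dU_k\,dV_k .
\end{align*}

{\sf Step 2: Iteration.}
The $k$-th step changes nothing outside the strip $|y|\le1/N_k$. In this strip $U_{k-1}$ and $G_{k-1}$ do not depend on $y$, and by induction they have positive periodic derivatives. Put $\pi_k=\sup_{y=0}\partial_xU_k\,\partial_xG_k$.

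If $N_k$ is large enough, then $\partial_xU_k$ and $\partial_xG_k$ are positive. Moreover, in the strip and with absolute constants,
\begin{gather*}
\partial_xU_k=(1+O(\eps_k))\,\partial_xU_{k-1},\qquad|dG_k|\le C\,\partial_xG_{k-1},\\
|\partial_yU_k|+|y|\,|d\,\partial_xU_k|\le C\eps_k\,\partial_xU_k .
\end{gather*}
It follows that $g_k=-2\,dx\,dy+O(\eps_k+\pi_{k-1})$ there.

On $\{y=0\}$ the product $\partial_xU\,\partial_xG$ is multiplied by $Z_k^{-2}+o(1)$ as $N_k\to\infty$. We may therefore require $\pi_k\le Z_k^{-1}\pi_{k-1}$. Since $\sum\eps_k^2=\infty$, the numbers $\pi_k$ decrease from $\delta_0$ to $0$.

So the $g_k$ are Lorentzian, and they are flat because they are pull-backs of the Minkowski metric. They converge uniformly to a Lorentzian metric $g$ which equals $-2\,dx\,dy$ on $\{y=0\}$. Taking the $N_k$ larger if necessary, we also have $V_k\to V$ uniformly. Here $V(x,0)=-G(x)$, where $G$ is continuous and nondecreasing and $|G(x)-\delta_0x|\le1$.

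{\sf Step 3: The bubble.}
Let $\partial_x+\partial_y$ be future directed. Put $x_0=\max\{x:G(x)\le G(0)\}$ and $p=(x_0,0)$. A piecewise $C^1$ curve which is timelike for $g$ is timelike for $g_k$ when $k$ is large. Hence $V\ge V(p)$ on the closure of $\check I^+(p;\R^2)$. But the half-line $\{x>x_0,\ y=0\}$ is a future directed null curve from $p$, and $V<V(p)$ on it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{BA} A. Beurling, L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{BCS} F. Bigolin, L. Caravenna, F. Serra Cassano, \emph{Intrinsic Lipschitz graphs in Heisenberg groups and continuous solutions of a balance equation}, arXiv:1202.3083.

\bibitem{CGHKS} M. Calisti, M. Graf, E. Hafemann, M. Kunzinger, R. Steinbauer, \emph{Hawking's singularity theorem for Lipschitz Lorentzian metrics}, Comm. Math. Phys. 406 (2025).

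\bibitem{Carl} L. Carleson, \emph{On mappings, conformal at the boundary}, J. Analyse Math. 19 (1967), 1--13.

\bibitem{CM} F. Cavalletti, A. Mondino, \emph{Optimal transport in Lorentzian synthetic spaces, synthetic timelike Ricci curvature lower bounds and applications}, Camb. J. Math. 12 (2024), 417--534.

\bibitem{CG} P. T. Chru\'sciel, J. D. E. Grant, \emph{On Lorentzian causality with continuous metrics}, Classical Quantum Gravity 29 (2012), 145001.

\bibitem{Daf} C. M. Dafermos, \emph{Continuous solutions for balance laws}, Ric. Mat. 55 (2006), 79--91.

\bibitem{GHS} L. Garc\'ia-Heveling, E. Soultanis, \emph{Causal bubbles in globally hyperbolic spacetimes}, Gen. Relativity Gravitation 54 (2022), 155.

\bibitem{GT} R. Geroch, J. Traschen, \emph{Strings and other distributional sources in general relativity}, Phys. Rev. D 36 (1987), 1017--1031.

\bibitem{Graf} M. Graf, \emph{Singularity theorems for $C^1$-Lorentzian metrics}, Comm. Math. Phys. 378 (2020), 1417--1450.

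\bibitem{GKSS} J. D. E. Grant, M. Kunzinger, C. S\"amann, R. Steinbauer, \emph{The future is not always open}, Lett. Math. Phys. 110 (2020), 83--103.

\bibitem{KS} M. Kunzinger, C. S\"amann, \emph{Lorentzian length spaces}, Ann. Global Anal. Geom. 54 (2018), 399--447.

\bibitem{Resh} Yu. G. Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, in: Geometry IV, Encyclopaedia Math. Sci. 70, Springer, Berlin, 1993, 3--163.

\bibitem{Tru} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem{Xan} B. C. Xanthopoulos, \emph{Exact vacuum solutions of Einstein's equation from linearized solutions}, J. Math. Phys. 19 (1978), 1607--1609.

\end{thebibliography}

\end{document}
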